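\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\begin{center}
{\LARGE Soft and Hard Pomeron with a Confined Photon:\\
Bounds on the Structure Functions of the Proton\\
at Low $x$ and Low $Q^2$\\}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{abstract}
We consider $\gamma^{\ast}p$ scattering at low $x$ in the dipole picture, with the quarks of the photon bound by an arbitrary non-negative potential in the light-front holographic variable. Two inequalities are derived which hold at every energy and for every non-negative dipole cross section, and thus for any combination of soft and hard Pomeron. First, $\sigma_{\gamma p}/\sigma_T$ lies between 1 and an explicit function which grows like $6Q^2/m_V^2$, where $m_V$ is the lowest vector mass. The constant 6 cannot be lowered below 5.78. Real and virtual photons therefore see the same leading intercept. Second, $\sigma_L/\sigma_T \le 0.37248\,Q^2/(Q^2+\mu^2)$, where $\mu^2$ is the minimum of the potential. This extends the Ewerz--Nachtmann bound to confined quarks and, for $\mu>0$, lowers it at every $Q^2$. For linear trajectories we also give the contribution of a power-behaved Pomeron to $F_2$ and $F_L$ in explicit form down to $Q^2=0$.
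\end{abstract}
\bigskip

\section{Introduction}
The HERA data at small $x$ reach from the perturbative domain down to real photons. Over this range the steep rise with energy seen in deep inelastic scattering gives way to the slow rise of hadronic cross sections. At the same time the $q\bar q$ pair in the photon changes from a free into a confined system.

D'Alesio, Metz and Pirner~\cite{amp} described $F_2$ for $Q^2\le 6.5\,{\rm GeV}^2$, together with the real photon cross section $\sigma_{\gamma p}$, by two Pomerons and four parameters. Their soft Pomeron is the dipole cross section of the Stochastic Vacuum Model (SVM), folded with a free photon wave function whose quark mass depends on $Q^2$~\cite{dgp} and is rescaled to suit the data. Their hard Pomeron is a perturbative solution~\cite{ly} multiplied by $(Q^2/(Q^2+M^2))^{1+\lambda}$, and in $F_L$ by one more power of the same fraction. The approach to $Q^2=0$ is thus modelled separately in three places.

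Fits do not agree on the outcome. In Ref.~\cite{amp} the hard Pomeron carries the whole rise of $\sigma_{\gamma p}$, while the tensor-Pomeron analysis~\cite{tensor} finds no significant hard contribution for real photons. Whether the hard Pomeron of Ref.~\cite{dl} survives at $Q^2=0$ is a long-standing question~\cite{landshoff}.

Statements which do not depend on the form of the dipole cross section have been obtained by Ewerz, Nachtmann and von Manteuffel~\cite{en,emn}. The best known one is
\begin{equation}\label{EN}
R_{LT}=\sigma_L/\sigma_T\le R_0=0.37248\,,\qquad\mbox{i.e.}\quad F_L/F_2\le 0.27139\,.
\end{equation}
These bounds presuppose that quark and antiquark are free and do not rescatter (assumptions (i) and (ii) of Ref.~\cite{emn}), which is least justified at low $Q^2$. Moreover, free quarks give no lower limit on $\sigma_T/\sigma_{\gamma p}$.

In the present paper we let the quarks interact through a potential, and we specify neither this potential nor the dipole cross section. We show that the passage to $Q^2=0$ is nevertheless constrained. In place of the interpolating factors of Ref.~\cite{amp} we obtain the inequalities (\ref{band}) for $\sigma_T$ and (\ref{Rbound}) for $R_{LT}$. Both are valid for all $Q^2$ and contain only a mass scale of the photon.

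The results are exact within the framework of Sec.~2, which is a class of models and is not derived from QCD. We perform no fit and make no claim about the $\chi^2$ of any parametrization.

\section{Confined Photon}
At a {\it cm} energy $W\gg Q$ one has $F_2=Q^2(\sigma_L+\sigma_T)/4\pi^2\alpha_{QED}$ and $F_L=Q^2\sigma_L/4\pi^2\alpha_{QED}$. Let $z$ be the momentum fraction of the quark, $r$ the dipole size, and
\[
\xi=z(1-z)\,,\qquad \zeta=\sqrt{\xi}\,r\,.
\]
A flavour with vanishing current mass and charge $\hat e_f$ contributes~\cite{nz}
\begin{gather}
\sigma_{L/T}=c\int_0^\infty dr\,r\,{\cal I}_{L/T}(r,Q^2)\,\sigma(r,W)\,,\qquad c=\frac{\alpha_{QED}N_c\hat e_f^2}{\pi}\,,\label{dip}\\
{\cal I}_L=\int_0^1dz\,4\xi^2Q^2\,\psi_L^2(\zeta)\,,\qquad
{\cal I}_T=\int_0^1dz\,(1-2\xi)\,\xi\,\psi_T^2(\zeta)\,.\label{dens}
\end{gather}
As in Ref.~\cite{emn}, the dipole cross section $\sigma(r,W)$ is non-negative and independent of $z$ and $Q^2$. For free quarks $\psi_L=K_0(Q\zeta)$ and $\psi_T=QK_1(Q\zeta)$. We treat a single flavour. The inequalities (\ref{band}), (\ref{Rmv}) and the outer one in (\ref{Rbound}) survive the flavour sum if the smallest $m_V$ and $\mu$ are used.

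Following light-front holography~\cite{tb}, we add to the squared mass of the pair a potential which depends on $\zeta$ alone. In the $S$-wave this gives
\begin{equation}\label{H}
H=-\frac{d^2}{d\zeta^2}-\frac1\zeta\frac{d}{d\zeta}+U(\zeta)\,,\qquad
U\ge\mu^2\ge0\,,\qquad m_V^2\equiv\inf{\rm spec}\,H>0\,.
\end{equation}
Apart from these conditions, $U$ is any piecewise continuous function on $[0,\infty)$. For light quarks and narrow resonances $m_V=m_\rho$. The longitudinal wave function is the Green function of $H$. It solves $(H+Q^2)\psi_L=0$, behaves like $-\ln\zeta$ at the origin, and is square integrable with the measure $\zeta d\zeta$. It is positive, and $\zeta\psi_L'$ is negative and increasing.

Let $\chi$ be the regular solution of $H\chi=0$ with $\chi(0)=1$. Because of $(\zeta\chi')'=\zeta U\chi$ it is non-decreasing. The transverse wave function is defined by
\begin{equation}\label{psiT}
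\psi_T=\frac{\chi'}{\chi}\,\psi_L-\psi_L'\,,\qquad V\equiv\zeta\chi\,\psi_T\,,\qquad V(0)=1\,.
\end{equation}
The equations for $\psi_L$ and $\chi$ then give
\begin{equation}\label{sys}
\Big(\frac{\psi_L}{\chi}\Big)'=-\frac{\psi_T}{\chi}\,,\qquad V'=-Q^2\zeta\chi\,\psi_L\,.
\end{equation}
Thus $\psi_T$ is the $P$-wave solution for the partner potential $U-2(\ln\chi)''$. Equivalently, $V$ is the bulk-to-boundary propagator of a five-dimensional gauge field with dilaton $2\ln\chi$~\cite{kkss}.

The reason for the choice (\ref{psiT}) is that both polarizations then belong to one polarization function, $\Pi(Q^2)=\lim_{\zeta\to0}(\psi_L+\ln\zeta)$, as current conservation demands. Indeed, the derivative of the resolvent and the identity $(\zeta\psi_L\psi_T)'=-\zeta(\psi_T^2+Q^2\psi_L^2)$ yield
\[
\int_0^\infty d\zeta\,\zeta\psi_L^2=-\frac{d\Pi}{dQ^2}\,,\qquad
\int_\epsilon^\infty d\zeta\,\zeta\psi_T^2=\frac{d(Q^2\Pi)}{dQ^2}-\ln\epsilon+o(1)\,,
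\]
while the weights $4\xi$ and $1-2\xi$ have the same $z$-integral. No effective quark mass is needed.

Three properties of these wave functions will be used. The first is a comparison with the constant potential. With $\hat Q^2=Q^2+\mu^2$ and $Q^2>0$,
\begin{equation}\label{comp}
\frac{d}{d\zeta}\,\frac{\psi_L}{K_0(\hat Q\zeta)}\le0\,,\qquad
\omega\equiv\frac{\psi_T}{\psi_L}\ge\omega_\mu\equiv
\hat Q\,\frac{K_1(\hat Q\zeta)}{K_0(\hat Q\zeta)}+\mu\,\frac{I_1(\mu\zeta)}{I_0(\mu\zeta)}\,,
\end{equation}
with equality for $U\equiv\mu^2$. To see this put $K=K_0(\hat Q\zeta)$. The Wronskian $\zeta(\psi_L'K-\psi_LK')$ has the derivative $\zeta(U-\mu^2)\psi_LK\ge0$ and vanishes at infinity, so it is not positive. The Wronskian of $\chi$ and $I_0(\mu\zeta)$ is non-decreasing for the same reason and vanishes at the origin, so that $\chi'/\chi\ge\mu I_1/I_0$. Inserting both results into (\ref{psiT}) gives (\ref{comp}).

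Second, Eq.~(\ref{sys}) implies $V'/V=-Q^2/\omega$. Using (\ref{comp}) with $\mu=0$ and integrating from the origin we find
\begin{equation}\label{Vbound}
Q\zeta K_1(Q\zeta)\le V\le1\,.
\end{equation}
In particular $V\to1$ for $Q^2\to0$, which defines $\sigma_{\gamma p}$.

Third, we insert a trial function $\chi p$ into $H\ge m_V^2$. After a partial integration the potential drops out and
\begin{equation}\label{gap}
\int_0^\infty d\zeta\,\zeta\chi^2p'^2\ge m_V^2\int_0^\infty d\zeta\,\zeta\chi^2p^2\,.
\end{equation}
This holds for Lipschitz functions $p$ vanishing at large $\zeta$, with $p(0)$ arbitrary. A smooth cutoff extends it to those for which the right-hand side is finite.

We also make repeated use of Chebyshev's inequality. For any normalized positive weight, $\langle AB\rangle\ge\langle A\rangle\langle B\rangle$ if $A$ and $B$ are monotonic in the same sense, and the reverse holds if they are monotonic in opposite senses.

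\section{Soft and Hard Pomeron}
In our treatment both Pomerons are contained in the dipole cross section, for instance in the form
\begin{equation}\label{two}
\sigma(r,W)=\sigma^{\rm soft}(r)+(W^2/W_0^2)^{\lambda}\,\sigma^{\rm hard}(r)\,.
\end{equation}
Soft gluons radiated in the leading logarithmic approximation are part of $\sigma$. Changing variables from $r$ to $\zeta$ in (\ref{dip}) we get
\begin{align}
\sigma_T&=c\int_0^\infty d\zeta\,\zeta\psi_T^2\,\Sigma_T\,,&
\Sigma_T(\zeta)&=\int_0^1dz\,(1-2\xi)\,\sigma(\zeta/\sqrt\xi)\,,\nonumber\\
\sigma_L&=cQ^2\int_0^\infty d\zeta\,\zeta\psi_L^2\,\Sigma_L\,,&
\Sigma_L(\zeta)&=\int_0^1dz\,4\xi\,\sigma(\zeta/\sqrt\xi)\,.\label{Sig}
\end{align}

Before turning to the general case we solve one example. Linear trajectories are produced by the soft wall~\cite{kkss},
\begin{equation}\label{soft}
U=\kappa^4\zeta^2+2\kappa^2\,,\qquad \chi^2=e^{y}\,,\qquad m_V^2=2\mu^2=4\kappa^2\,,
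\end{equation}
where $y=\kappa^2\zeta^2$. Throughout we write $q=Q^2/m_V^2$. Eq.~(\ref{sys}) becomes $yV_{yy}-yV_y=qV$, with the known bounded solution~\cite{gr}
\begin{equation}\label{Vq}
V_q(y)=q\int_0^1ds\,s^{q-1}e^{-ys/(1-s)}\,.
\end{equation}
Consider a term of (\ref{two}) which is proportional to $r^{2\delta}$, $0<\delta<1$. The SVM has $\delta\approx3/4$ near $1\,{\rm fm}$~\cite{dgp}, and the BFKL saddle point corresponds to $\delta=1/2$. The $z$-integrals are Beta functions and give
\begin{equation}\label{power}
\Sigma_{L/T}\propto\zeta^{2\delta}\,,\qquad \frac{\Sigma_L}{\Sigma_T}=\frac{2(1-\delta)}{2-\delta}\,.
\end{equation}
Hence $\sigma_T\propto\int dy\,y^{\delta-1}e^{-y}V_q^2$. Inserting (\ref{Vq}) twice, the $y$-integral yields $\Gamma(\delta)[(1-s)(1-s')/(1-ss')]^\delta$. Expansion in $ss'$ leads to
\begin{equation}\label{series}
\frac{\sigma_T}{\sigma_{\gamma p}}=q^2\sum_{n=0}^\infty\frac{\Gamma(n+\delta)}{\Gamma(\delta)\,n!}\,B(n+q,1+\delta)^2\,.
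\end{equation}
This function equals 1 at $Q^2=0$ and falls like $q^{-\delta}$. It interpolates between photo- and electroproduction without an adjustable mass. A single power is of course not realistic for all $r$, and no such form is assumed in the inequalities below.

\section{Relating Inclusive Photo- and Electroproduction}
For every potential (\ref{H}), every $\sigma\ge0$ and all $W$ and $Q^2$ we shall prove
\begin{equation}\label{band}
b(q)\,\sigma_{\gamma p}(W)\le\sigma_T(W,Q^2)\le\sigma_{\gamma p}(W)\,,\qquad
b(q)=\max\Big\{\frac34\,G(8q)\,,\;\frac16\,G\Big(\frac{4q}{3}\Big)\Big\}\,,
\end{equation}
where
\begin{equation}\label{G}
G(s)=\frac1s\int_0^sds'\,s'K_1^2(\sqrt{s'})
=\frac{4-s^2\big[K_2^2(\sqrt s)-K_1^2(\sqrt s)\big]}{3s}\,.
\end{equation}
The closed form follows from $[u^4(K_1^2-K_2^2)]'=6u^3K_1^2$. One has $G(0)=1$ and $G\simeq4/(3s)$ at large $s$. Consequently
\begin{equation}\label{asym}
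b(q)\simeq\frac{m_V^2}{6Q^2}\qquad\mbox{for}\quad Q^2\gg m_V^2\,.
\end{equation}
The representation $\sqrt sK_1(\sqrt s)=\int_0^\infty du\,e^{-u-s/4u}$ shows that the integrand in (\ref{G}) is positive, decreasing and convex. Therefore $G$ is decreasing and convex, while $sG(s)$ is increasing.

Since $\sigma\ge0$, it suffices to establish (\ref{band}) for the density ${\cal I}_T$ at fixed $r$. We use units with $m_V=1$ and trade $z$ for $\tau=\zeta^2$, which runs up to $\tau_r=r^2/4$. Then
\begin{equation}\label{IT}
{\cal I}_T(r,Q^2)=\frac{2}{r^4}\int_0^{\tau_r}d\tau\,j(\tau/\tau_r)\,\frac{V^2}{\chi^2}\,,\qquad
j(u)=\frac{1-u/2}{\sqrt{1-u}}\,.
\end{equation}
The upper inequality in (\ref{band}) is immediate from $V\le1$.

For the lower one we note that $j^2=1+u^2/(4-4u)$. Thus $j$ is increasing and not less than 1, and its mean value on $(0,1)$ is $4/3$. The function $\chi^{-2}$ is non-increasing and starts at 1, so it is an average of step functions,
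\[
\chi^{-2}\,\theta(\tau_r-\tau)=\langle\theta(t-\tau)\rangle\,,
\]
with some probability distribution of $t$ on $(0,\tau_r]$. At $Q^2=0$ we apply Chebyshev's inequality to $j$ and $\chi^{-2}$. At $Q^2>0$ we use $j\ge1$ and (\ref{Vbound}). The results are
\begin{equation}\label{twoI}
{\cal I}_T(r,0)\le\frac{2}{r^4}\,\frac43\,\langle t\rangle\,,\qquad
{\cal I}_T(r,Q^2)\ge\frac{2}{r^4}\,\langle t\,G(qt)\rangle\,.
\end{equation}

It remains to show that the mass gap keeps the distribution of $t$ away from large values. In terms of $\tau$, with primes now denoting $d/d\tau$, Eq.~(\ref{gap}) reads $4\int d\tau\,\tau\chi^2p'^2\ge\int d\tau\,\chi^2p^2$. Let $\varphi(\tau)$ be Lipschitz with $\varphi(0)=0$. We choose $p(\tau)=\int_\tau^{\tau_r}d\tau'\,\varphi/(\tau'\chi^2)$ for $\tau<\tau_r$ and $p=0$ beyond. With all integrals taken over $(0,\tau_r)$ we define
\[
J=\int d\tau\,\frac{\varphi^2}{\tau\chi^2}=\int d\tau\,\tau\chi^2p'^2\,.
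\]
A partial integration, the Schwarz inequality and (\ref{gap}) give
\[
J=\int d\tau\,\varphi'p\le\Big(\int d\tau\,\frac{\varphi'^2}{\chi^2}\Big)^{1/2}(4J)^{1/2}\,.
\]
Hence $J\le4\int d\tau\,\varphi'^2/\chi^2$. This is equivalent to
\begin{equation}\label{test}
\langle t\rangle\le\langle{\cal K}(t)\rangle\,,\qquad
{\cal K}(t)=\int_0^td\tau\,k(\tau)\,,\qquad k=1+4\varphi'^2-\frac{\varphi^2}{\tau}\,.
\end{equation}
The two entries of $b(q)$ come from two choices of $\varphi$.

For $\varphi=\tau$, Eq.~(\ref{test}) says $\langle t^2\rangle\le8\langle t\rangle$. Jensen's inequality with the weight $t$ then gives
\begin{equation}\label{first}
\langle t\,G(qt)\rangle\ge\langle t\rangle\,G\big(q\langle t^2\rangle/\langle t\rangle\big)\ge\langle t\rangle\,G(8q)\,.
\end{equation}

The second choice is the continuous function
\[
\varphi=\sqrt{\tfrac78}\;\tau\Big(1-\frac{\tau}{10}\Big)\quad(\tau\le4)\,,\qquad
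\varphi=\sqrt{\tau+\tfrac{26}{25}}\quad(\tau\ge4)\,.
\]
For $\tau>4$ one finds $k=1/(\tau+\frac{26}{25})-26/(25\tau)<0$. For $\tau<4$,
\[
k=\frac92-\frac{7}{800}\,(260\tau-36\tau^2+\tau^3)\,,\qquad
{\cal K}=\frac92\,t-\frac{7}{800}\Big(130t^2-12t^3+\frac{t^4}{4}\Big)\,.
\]
On this interval $k$ decreases, because $260-72\tau+3\tau^2\ge20$. It changes sign between $\tau=3.5$ and $3.6$, where its values are $0.0211$ and $-0.0158$. Since ${\cal K}(3.5)=5.9892$, the maximum of ${\cal K}$ is below ${\cal K}(3.5)+0.1\,k(3.5)<6$. Together with $k\le9/2$ this means
\[
{\cal K}(t)\le6\min(3t/4,1)\qquad\mbox{for all } t\,.
\]
On the other hand, the monotonicity of $G$ and of $sG(s)$ implies $t\,G(qt)\ge\frac43\,G(4q/3)\min(3t/4,1)$. By (\ref{test}), therefore,
\begin{equation}\label{second}
\langle t\,G(qt)\rangle\ge\frac29\,G(4q/3)\,\langle{\cal K}(t)\rangle\ge\frac29\,G(4q/3)\,\langle t\rangle\,.
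\end{equation}
Eqs.~(\ref{twoI}), (\ref{first}) and (\ref{second}) complete the proof of (\ref{band}).

The constant in (\ref{asym}) is close to the best possible one. Take $U=U_0\,\theta(\zeta-\zeta_0)$ and $r=2\zeta_0$. In the range of the integral (\ref{IT}) we have $\chi=1$ and $\psi_L=K_0(Q\zeta)-\varepsilon I_0(Q\zeta)$. Positivity of $\psi_L$ and (\ref{comp}) require $0\le\varepsilon\le K_0(Q\zeta_0)/I_0(Q\zeta_0)$. The term with $\varepsilon$ is thus exponentially small at large $Q$, and (\ref{IT}) gives
\[
\lim_{Q\to\infty}Q^2\,\frac{{\cal I}_T(r,Q^2)}{{\cal I}_T(r,0)}=\frac{1}{\zeta_0^2}\,.
\]
For $U_0\to\infty$ the product $m_V\zeta_0$ tends to the first zero of $J_0$, whose square is $5.783$. A cross section concentrated at $r=2\zeta_0$ then shows that 6 cannot be replaced by any number below 5.78. The upper limit in (\ref{band}) is approached by very small dipoles.

The upper inequality is elementary and holds for free quarks as well. The lower one is an effect of confinement. For free quarks of mass $m$ the transverse density at fixed $z$ is built from $\epsilon^2K_1^2(\epsilon r)$ and $m^2K_0^2(\epsilon r)$, with $\epsilon^2=\xi Q^2+m^2$. Relative to its value at $Q^2=0$ it is at most 1 and vanishes for $r\to\infty$. Hence ${\cal I}_T(r,Q^2)/{\cal I}_T(r,0)\to0$ for any $m\ge0$, and no positive lower limit exists.

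We now discuss the consequences for the Pomeron. Anticipating (\ref{Rbound}), we have
\begin{equation}\label{same}
b(q)\le\frac{\sigma_L+\sigma_T}{\sigma_{\gamma p}}\le1+R_0\qquad\mbox{at all } W\,.
\end{equation}
The limits do not depend on the energy. Whether the growth is power-like or logarithmic, it is therefore the same, up to a bounded factor, for $\sigma_{\gamma p}$ and for $F_2$ at every fixed $Q^2$. The leading intercept cannot depend on $Q^2$.

In a model of the type (\ref{two}) each non-negative term obeys (\ref{band}) separately. The hard Pomeron couples to real photons at least as strongly as to transverse photons of any virtuality. Conversely, no Pomeron seen in photoproduction can be of higher twist: by (\ref{asym}) its part of $F_2$ at fixed $W$ stays, at large $Q^2$ (with $Q^2\ll W^2$), above approximately $m_V^2/(24\pi^2\alpha_{QED})$ times its part of $\sigma_{\gamma p}$.

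The band is wide, with $b\approx0.015$ at $Q^2=6.5\,{\rm GeV}^2$. It leaves room for the observed variation of the effective intercept over a finite range of energies.

\section{Longitudinal Structure Function}
For every potential (\ref{H}) and every $\sigma\ge0$ the ratio $R_{LT}$ obeys
\begin{equation}\label{Rbound}
R_{LT}\;\le\;\sup_r\frac{{\cal I}_L}{{\cal I}_T}\bigg|_{U\equiv\mu^2}\;\le\;R_0\,\frac{Q^2}{Q^2+\mu^2}\,.
\end{equation}
Here $R_0$ is the supremum over $Qr$ of ${\cal I}_L/{\cal I}_T$ for free massless quarks. We take its value (\ref{EN}) from Refs.~\cite{en,emn}. The middle expression is given by (\ref{dens}) with $\psi_L=K_0(\hat Q\zeta)$ and $\psi_T=\omega_\mu\psi_L$. For $\mu>0$ the constant potential belongs to our class, so that the first inequality is optimal at each $Q^2$.

To derive (\ref{Rbound}) we fix $r$ and write
\begin{equation}\label{avg}
\frac{{\cal I}_T}{{\cal I}_L}=\frac{r^2}{4Q^2}\,\Big\langle(1-2\xi)\,\frac{\omega^2}{\zeta^2}\Big\rangle
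\ge\frac{r^2}{4Q^2}\,\Big\langle(1-2\xi)\,\frac{\omega_\mu^2}{\zeta^2}\Big\rangle\,,
\end{equation}
where the average over $z$ has the weight $\xi^2\psi_L^2$. The function $\omega_\mu/\zeta$ is decreasing. Indeed, $K_1/K_0$ decreases because $K_0$ is log-convex, and $I_1(u)/(uI_0(u))=\sum_n2/(u^2+j_n^2)$, where $j_n$ are the positive zeros of $J_0$. The quantity averaged on the right of (\ref{avg}) therefore decreases with $\xi$.

By (\ref{comp}) the weight is $\xi^2K_0^2(\hat Q\zeta)$ times a non-increasing function of $\xi$. According to Chebyshev's inequality, omitting this function can only lower the average. What is left is ${\cal I}_T/{\cal I}_L$ for $U\equiv\mu^2$. Integration over $r$ with $\sigma\ge0$ gives the first inequality in (\ref{Rbound}).

If in addition we drop the positive term $\mu I_1/I_0$ from $\omega_\mu$, then ${\cal I}_T$ becomes the free density at the virtuality $\hat Q^2$. At the same time ${\cal I}_L$ is the free density at $\hat Q^2$ multiplied by $Q^2/\hat Q^2$. This proves the second inequality.

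The ratio of the two factors which Ref.~\cite{amp} attaches to $F_L^{\rm hard}$ and $F_2^{\rm hard}$ is $Q^2/(Q^2+M^2)$. A factor of this form is now seen to be present as a bound, for all Pomerons at once.

More can be said if the shape of $\sigma$ is restricted. Suppose first that $\sigma>0$ and that the local exponent $d\ln\sigma/d\ln r$ does not increase with $r$. This covers pure powers and the saturation model of Ref.~\cite{gbw}. Let $R_{LT}^{\rm free}$ be the ratio for free massless quarks and the same $\sigma$. Then
\begin{equation}\label{Rsame}
R_{LT}(Q^2)\le\frac{Q^2}{Q^2+\mu^2}\,R_{LT}^{\rm free}(Q^2+\mu^2)\,.
\end{equation}
For the proof observe that $\Sigma_T/\Sigma_L$ is the average of the decreasing function $(1-2\xi)/4\xi$ with the weight $\xi\,\sigma(\zeta/\sqrt\xi)$. By assumption, raising $\zeta$ multiplies this weight by a non-decreasing function of $\xi$. Hence $\Sigma_T/\Sigma_L$ does not increase with $\zeta$. From (\ref{Sig}),
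\[
Q^2\sigma_T/\sigma_L=\langle\omega^2\,\Sigma_T/\Sigma_L\rangle\,,
\]
where the average over $\zeta$ has the weight $\zeta\psi_L^2\Sigma_L$. As before, we lower the average by replacing $\omega$ with $\hat QK_1/K_0$, and then $\psi_L$ with $K_0(\hat Q\zeta)$. The result is (\ref{Rsame}).

Suppose next that $\sigma$ is non-decreasing in $r$. In this case there is a bound in terms of the observable mass alone, which is useful even if $\mu=0$:
\begin{equation}\label{Rmv}
R_{LT}\le Q^2/m_V^2\,.
\end{equation}
The function $1-6\xi$ has zero mean, so Chebyshev's inequality gives $\Sigma_T\ge\Sigma_L$. Moreover, $\Sigma_L$ is non-decreasing and therefore a positive superposition of steps $\theta(\zeta-Z)$. In (\ref{gap}) we put $p=\psi_L/\chi$ for $\zeta>Z$ and continue $p$ as a constant for $\zeta<Z$. By means of (\ref{sys}) we obtain $\int_Z^\infty d\zeta\,\zeta\psi_T^2\ge m_V^2\int_Z^\infty d\zeta\,\zeta\psi_L^2$. Inserted into (\ref{Sig}), this is (\ref{Rmv}). The value given by vector meson dominance with equal longitudinal and transverse meson cross sections~\cite{ss} is thus an upper limit.

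For the example of Sec.~3 the longitudinal cross section can be given exactly. With $Y=-q^{-1}dV_q/dy$, Eqs.~(\ref{sys}) and (\ref{Sig}) become
\[
\sigma_L=\frac{c\,q}{2}\int_0^\infty dy\,e^{-y}\,Y^2\,\Sigma_L\,,\qquad
\sigma_T=\frac c2\int_0^\infty\frac{dy}{y}\,e^{-y}\,V_q^2\,\Sigma_T\,.
\]
The differential equation for $V_q$ reads $y\,dY/dy=yY-V_q$, and a partial integration in (\ref{Vq}) shows that $V_q-V_{q+1}=yY$. It follows that
\[
\frac{d}{dy}\big(y^{1+\delta}e^{-y}Y^2\big)=y^{\delta-1}e^{-y}\big[(1+\delta)\,yY^2-V_q^2+V_{q+1}^2\big]\,.
\]
Integrating over $y$ and using (\ref{power}) we arrive at
\begin{equation}\label{diff}
\sigma_L(Q^2)=\frac{2(1-\delta)}{(2-\delta)(1+\delta)}\,\frac{Q^2}{m_V^2}\,
\Big[\sigma_T(Q^2)-\sigma_T(Q^2+m_V^2)\Big]\,.
\end{equation}
Together with (\ref{series}) this fixes $F_2$ and $F_L$ of a power-behaved Pomeron at all $Q^2$ in terms of its contribution to $\sigma_{\gamma p}$. The behaviour $F_L\propto Q^4$ near the real photon point is automatic. At large $Q^2$ one recovers the ratio $2\delta(1-\delta)/[(2-\delta)(1+\delta)]$ known from $k_T$-factorization~\cite{ch}.

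In Tab.~\ref{tab1} we evaluate the bounds for the soft wall, where $\mu^2=m_\rho^2/2=0.30\,{\rm GeV}^2$. They apply to every potential with the same minimum. For the saturation model we use (\ref{Rsame}) and the free-quark maximum $F_L/F_2=0.224$ found numerically in Ref.~\cite{np}.

\begin{table}[h]
\centering
\begin{tabular}{cccccc}
$Q^2\,[{\rm GeV}^2]$ & Eq.~(\ref{EN}) & Eq.~(\ref{Rbound}) & Eq.~(\ref{Rsame}) & Ref.~\cite{amp} & NMC~\cite{nmc}\\ \hline
0.11 & 0.372 & 0.100 & 0.077 & & \\
1.31 & 0.372 & 0.303 & 0.235 & 0.347 & $0.337\pm0.120$\\
1.38 & 0.372 & 0.306 & 0.237 & 0.374 & $0.537\pm0.129$\\
6.5 & 0.372 & 0.356 & 0.276 & & \\ \hline
\end{tabular}
\caption{\label{tab1} Upper bounds on $R_{LT}$ for $\mu^2=0.30\,{\rm GeV}^2$, compared with the values of Ref.~\cite{amp} and with data. The third column is the last expression in (\ref{Rbound}) and holds for any dipole cross section. The fourth refers to the model of Ref.~\cite{gbw}.}
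\end{table}

Both values of Ref.~\cite{amp} exceed the bound (\ref{Rbound}). This is no inconsistency of that model, whose hard part is not of dipole form. It does show that no dipole cross section reproduces them with such a photon. The larger NMC point lies 1.8 standard deviations above the bound. If a value of this size were confirmed, it could not be attributed to binding effects of the type (\ref{H}).

\section{Summary and Discussion}
We have examined the transition from electro- to photoproduction for a photon whose quarks are bound by a general light-front potential. The transverse cross section stays within the energy-independent band (\ref{band}) around $\sigma_{\gamma p}$, and the asymptotic constant of the lower edge is optimal to within $4\%$. The ratio $R_{LT}$ obeys (\ref{Rbound}), with the constant potential as the extremal case. These results need no information on the Pomeron other than the positivity of the dipole cross section.

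The closest earlier work is that of Ewerz, Nachtmann and von Manteuffel~\cite{en,emn}, from which we take the idea of bounding ratios of photon densities at fixed $r$, as well as the number $R_0$. We dispense with their assumption of free quarks. The bound (\ref{EN}) survives, it acquires the factor $Q^2/(Q^2+\mu^2)$, and the real photon point becomes accessible from both sides. Eq.~(\ref{Rsame}) carries over, in the same way, results for particular cross sections such as those of Ref.~\cite{np}.

Dosch, Gousset and Pirner~\cite{dgp} modelled the photon by the Green function of a two-dimensional oscillator, which they approximated by a free one with an effective mass. Forshaw, Kerley and Shaw~\cite{fks} multiplied the free densities by a function of $r$. Bulk-to-boundary propagators in specific backgrounds have been used in holographic fits to $F_2$ and $F_L$, see e.g.\ Refs.~\cite{bdst,ws,ac}. The wave functions of Sec.~2 are thus not new in themselves. To our knowledge, the inequalities for a general potential and the relation (\ref{diff}) are.

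On the hard Pomeron at $Q^2=0$, Eq.~(\ref{band}) supports the qualitative picture of Ref.~\cite{amp}. A hard residue which vanishes exactly for real photons, as allowed by the fit of Ref.~\cite{tensor}, is incompatible with (\ref{dip}) if the two-Pomeron form is to persist for $W\to\infty$. The same applies to intercepts which depend on $Q^2$.

Several restrictions remain. The potential has been assumed to be non-negative and to depend on $\zeta$ only, and $\mu$, unlike $m_V$, is not an observable. Current masses, resonance widths and gluonic Fock states beyond the leading logarithms are neglected. The SVM cross section has a weak $z$-dependence. If it lies between $\sigma(r)$ and $(1+\eta)\sigma(r)$, the bounds (\ref{band}) and (\ref{Rbound}) loosen by at most the factor $1+\eta$. Finally, it still has to be seen how well (\ref{two}), folded with a confined photon, fits the combined HERA data.

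\begin{thebibliography}{99}
\bibitem{amp} U. D'Alesio, A. Metz and H.J. Pirner, hep-ph/9811349.
\bibitem{dgp} H.G. Dosch, T. Gousset and H.J. Pirner, Phys. Rev. {\bf D57}, 1666 (1998).
\bibitem{ly} C. L\'opez and F.J. Yndur\'ain, Nucl. Phys. {\bf B171}, 231 (1980).
\bibitem{tensor} D. Britzger, C. Ewerz, S. Glazov, O. Nachtmann and S. Schmitt, arXiv:1901.08524.
\bibitem{dl} A. Donnachie and P.V. Landshoff, Phys. Lett. {\bf B437}, 408 (1998).
\bibitem{landshoff} P.V. Landshoff, hep-ph/0108156.
\bibitem{en} C. Ewerz and O. Nachtmann, Ann. Phys. {\bf 322}, 1670 (2007); Phys. Lett. {\bf B648}, 279 (2007).
\bibitem{emn} C. Ewerz, A. von Manteuffel and O. Nachtmann, Phys. Rev. {\bf D77}, 074022 (2008).
\bibitem{nz} N.N. Nikolaev and B.G. Zakharov, Z. Phys. {\bf C49}, 607 (1991).
\bibitem{tb} G.F. de T\'eramond and S.J. Brodsky, Phys. Rev. Lett. {\bf 102}, 081601 (2009).
\bibitem{kkss} A. Karch, E. Katz, D.T. Son and M.A. Stephanov, Phys. Rev. {\bf D74}, 015005 (2006).
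\bibitem{gr} H.R. Grigoryan and A.V. Radyushkin, Phys. Rev. {\bf D76}, 095007 (2007).
\bibitem{gbw} K. Golec-Biernat and M. W\"usthoff, Phys. Rev. {\bf D59}, 014017 (1999).
\bibitem{ss} J.J. Sakurai and D. Schildknecht, Phys. Lett. {\bf B40}, 121 (1972).
\bibitem{ch} S. Catani and F. Hautmann, Nucl. Phys. {\bf B427}, 475 (1994).
\bibitem{np} M. Niedziela and M. Praszalowicz, arXiv:1502.03114.
\bibitem{nmc} NMC: M. Arneodo {\it et al.}, Nucl. Phys. {\bf B483}, 3 (1997).
\bibitem{fks} J.R. Forshaw, G. Kerley and G. Shaw, hep-ph/9903341.
\bibitem{bdst} R.C. Brower, M. Djuri\'c, I. Sar\v{c}evi\'c and C.-I. Tan, JHEP {\bf 1011}, 051 (2010).
\bibitem{ws} A. Watanabe and K. Suzuki, arXiv:1312.7114.
\bibitem{ac} A. Amorim and M.S. Costa, arXiv:2006.05299.
\end{thebibliography}
\end{document}
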